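\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\let\on=\operatorname
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\M{\mathcal M}
\def\Id{\on{Id}}
\def\Diff{\on{Diff}}
\def\Top{\on{Top}}
\def\Sm{\on{Sm}}
\def\Sing{\on{Sing}}
\def\std{\mathrm{std}}
\def\vol{\mathrm{vol}}
\def\x{\times}
\def\p{\partial}
\def\ep{\varepsilon}

\title[Homotopy types in the zoo]{Homotopy types in the zoo of diffeomorphism groups on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, for $n\ne4$, the homotopy type of the Lie group $\Diff_\B(\R^n)$ of diffeomorphisms whose displacement is bounded in all derivatives. It is the product of $\Omega(\Top(n)/O(n))$ with explicit rational Eilenberg--MacLane spaces. It follows that every such diffeomorphism is the time-one map of a bounded time dependent vector field, with uniform estimates. The group is contractible exactly for $n\le3$, and for $n=4$ its fundamental group is uncountable.
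\end{abstract}
\maketitle

\section{Introduction}

The aim of this article is to find the homotopy types of the regular Lie groups
$$\Diff_c(\R^n)\subset\Diff_{\mathcal S}(\R^n)\subset\Diff_{H^\infty}(\R^n)\subset\Diff_\B(\R^n)$$
of Michor and Mumford \cite{MM}. Their elements are the maps $f=\Id+g$ with $\inf\det df>0$, where $g$ has compact support, decreases rapidly, has all derivatives in $L^2$, or has all derivatives bounded. The first three groups have the homotopy type of the diffeomorphism group $\Diff_\p(D^n)$ of the disc, for simple reasons. The last one is our main subject.

Let $\Top(n)$ be the group of homeomorphisms of $\R^n$ and put $Y_n=\Top(n)/O(n)$. For $n\neq4$ we show in \ref{main} that an explicit homomorphism is a weak equivalence from $\Diff_\B(\R^n)$ to a space of uniformly continuous maps $\R^n\to\Omega Y_n$, and that
$$\pi_k\Diff_\B(\R^n)\;\cong\;\pi_{k+1}(Y_n)\;\oplus\;\bigoplus_{p=1}^n\R\otimes\pi_{k+1+p}(Y_n)\qquad(k\ge0).$$
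This theorem and its proof give the following:
\begin{itemize}
\item For $n\ne4$ every element of $\Diff_\B(\R^n)$ is the time-one map of a time dependent vector field with bounded derivatives. The bounds for the field depend only on those for the diffeomorphism, and the field can be taken divergence free if volume is preserved; see \ref{flows}. In the three smaller groups exotic spheres obstruct this; see \ref{small}.
\item For $n\ge5$ and $4\le k\le n$ the torsion subgroup of $\pi_k\Diff_\B(\R^n)$ is the group $\Theta_{k+1}$ of homotopy $(k+1)$-spheres. For large $n$ the group $\pi_3$ is zero if $n$ is even and uncountable if $n$ is odd; see \ref{values}.
\item $\Diff_\B(\R^n)$ is contractible if and only if $n\le3$; see \ref{values} and \ref{four}.
\end{itemize}
For $n=4$ we prove that $\pi_1$ is uncountable, but we do not determine the homotopy type, and we do not know whether the group is connected.

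The model for our theorem is Morlet's equivalence $\Diff_\p(D^n)\simeq\Omega^{n+1}Y_n$; see \cite{BL}, \cite[Essay V]{KS}, and also \cite{KW}. We follow the sheaf theoretic proof of \cite{KS}. The new point is to keep all derivatives bounded, which we do by working with objects that have only finitely many local patterns. Nenning and Rainer \cite{NR} showed that the time-one maps of bounded vector fields form the identity component of $\Diff_\B(\R^n)$; we show that for $n\ne4$ there is no other component. Attie \cite{At} studied the classification of manifolds of bounded geometry by means of the uniformly finite homology of \cite{BW}, which is dual to the cohomology used in \ref{cochains}. The argument for \ref{contract} is due to Yagasaki \cite{Ya}, who used it for uniform homeomorphisms. Kato, Kishimoto, and Tsutaya \cite{KKT} found a linear analogue of our splitting, for unitary operators of finite propagation.

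\section{Some facts from smoothing theory}

This section contains the results that we quote, and some standard consequences.

\subsection{Conventions}
An \emph{equivalence} is a weak homotopy equivalence, a fibration of simplicial sets is a Kan fibration, and $\Sing$ is the singular complex. A \emph{family} $h=(h_t)$ of maps $U\to U'$ over $\Delta^k$ is a continuous map $\Delta^k\x U\to\Delta^k\x U'$ which commutes with the projections to $\Delta^k$. We write
$$h^x(y)=h(x+y)-x,\qquad Q=[0,1]^n,\qquad Q'=(-1,2)^n.$$
The \emph{colour} of $v\in\Z^n$ is its class modulo $4\Z^n$. The colours are numbered $1,\dots,N$, where $N=4^n$.

\subsection{Homeomorphisms and embeddings}\label{top}
The group $\Top(n)$ carries the compact-open topology, and the group $\Diff(\R^n)$ of all diffeomorphisms carries the compact $C^\infty$-topology. Fix an open ball $B$ around $0$. Let $E^t$ and $E^d$ be the spaces of topological and of smooth embeddings $B\to\R^n$, with the corresponding topologies. The smooth cases of (1) and (2) below follow by rescaling to affine maps.
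\begin{enumerate}
\item In $\Top(n)$ and in $\Diff(\R^n)$ some neighborhood of the identity is contractible within the group \cite{Kirby}.
\item The restriction maps $\Top(n)\to E^t$ and $\Diff(\R^n)\to E^d$ are homotopy equivalences \cite{Kister}.
\item Let $U\subset\R^n$ be open, $C\subset U$ compact, and $A\subset\R^n$ closed with a neighborhood $A'$. There is a continuous deformation $(e,s)\mapsto e_s$ through embeddings, defined for all embeddings $e:U\to\R^n$ near the inclusion, with the following properties \cite[5.1]{EK}. We have $e_0=e$, $e_1=\Id$ on $C$, and $e_s=e$ outside a fixed compact subset of $U$. The inclusion stays fixed. If $e=\Id$ on $A'\cap U$, then $e_s=\Id$ on $A\cap U$.
\item Let $C\subset U'\subset U\subset\R^n$ with $C$ compact and $U',U$ open. Let $h$ be a family of embeddings $U'\to U$ over $\Delta^k$ which is the inclusion over a horn $\Lambda$. Then some family $H$ of homeomorphisms of $U$ is the identity over $\Lambda$ and agrees with $h$ near $\Delta^k\x C$. This is the isotopy extension theorem \cite{EK}, \cite[6.5]{Si}.
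\end{enumerate}

\subsection{Families of smooth structures}
For open $U\subset\R^n$ let $\Sm(U)$ be the simplicial set whose $k$-simplices are the smooth structures (with corners) on $\Delta^k\x U$ for which the projection to $\Delta^k$ is a submersion. The standard structure $\std$ is the base point. Structures can be pulled back along families of \emph{topological} open embeddings, and they form a sheaf in $U$. For compact $C$ we put $\Sm(C)=\varinjlim_{U\supset C}\Sm(U)$.

\begin{thm}\label{bundle}{\rm \cite[Essay II, \S1, and Essay V, 0.1]{KS}}
Let $n\ne4$. Every $k$-simplex of $\Sm(U)$ has the form $h^*(\Delta^k\x\Sigma)$, where $\Sigma$ is a smooth structure on $U$ and $h$ is a family of homeomorphisms of $U$.
\end{thm}

\begin{lem}\label{flex} Let $n\ne4$.
\begin{enumerate}
\item $\Sm(U)$ is a Kan complex. If two of its $k$-simplices $\Gamma,\Gamma'$ agree over a horn $\Lambda$, then $\Gamma'=h^*\Gamma$ for a family $h$ of homeomorphisms of $U$ which is the identity over $\Lambda$.
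\item For compact $C'\subset C$ the restriction $\Sm(C)\to\Sm(C')$ is a fibration.
\item If $C$ is convex, and open or compact, then restriction to a point $x\in C$ is an equivalence $\Sm(C)\to\Sm(\{x\})$.
\item The map $\Sing E^t\to\Sm(B)$, $e\mapsto e^*\std$, is a fibration. Its fiber $E$ over $\std$ includes into $\Sing E^d$ by an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \ref{bundle}, $\Sm(U)$ is a disjoint union of orbits of vertices under the simplicial group of homeomorphisms of $U$. Such an orbit is a Kan complex, and the group fibers over it. This gives both statements.

(2) Represent a lifting problem by a horn in $\Sm(U)$ and a simplex $\Gamma'$ of $\Sm(U')$ which agree on $\Lambda\x U'$, where $C\subset U$ and $C'\subset U'\subset U$. Fill the horn by some $\Gamma$. By (1) we have $\Gamma'=h^*(\Gamma|U')$ with $h$ the identity over $\Lambda$. Choose $H$ as in \ref{top}(4), equal to $h$ near $\Delta^k\x C'$. Then $H^*\Gamma$ is a lift.

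(3) Isotopic embeddings induce homotopic maps on $\Sm$. So inclusions of nonempty open convex sets induce homotopy equivalences. Now pass to direct limits.

(4) Fill a given horn in $\Sing E^t$ by any family $e$, and replace $e$ by $e\circ h$ with $h$ from (1). This solves the lifting problem. The fiber $E$ consists of the families of smooth embeddings which are also smooth in the parameter. Rescaling deforms both $E$ and $\Sing E^d$ to families of affine maps, and the smooth and continuous singular complexes of the affine group are equivalent.
\end{proof}

\subsection{The space $Y_n$}\label{Y}
Let $F$ be the topological group of paths in $\Top(n)$ which start at $\Id$ and end in $\Diff(\R^n)$, topologized as the homotopy fiber of $\Diff(\R^n)\to\Top(n)$. Thus $F\simeq\Omega Y_n$, and by \ref{top}(2) $F$ is equivalent to the homotopy fiber $F'$ of $E^d\to E^t$.

Join a family $\alpha_t$ in $\Diff_\p(D^n)$ to the identity by the Alexander isotopy $\alpha_{t,s}$. The path $s\mapsto(\alpha_{t,s})^x|B$ is a point of $F'$, and it is the base point if $x+B$ misses the disc. This defines Morlet's map
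$$\mu:\pi_k\Diff_\p(D^n)\to\pi_{k+n}(F')=\pi_{k+n+1}(Y_n).$$
We use the following facts; see \cite{RW} for a survey.
\begin{enumerate}
\item For $n\ne4$ the map $\mu$ is an isomorphism \cite{BL}, \cite{KS}.
\item For $n\le3$ the space $Y_n$ is weakly contractible; the case $n=3$ is \cite{Ha}.
\item For $n\ge5$ and $i\le n+1$ we have $\pi_i(Y_n)=\pi_i(\Top/O)$. This group is $0$ for $i\le2$ and $i=4$, it is $\Z/2$ for $i=3$, and it is the finite group $\Theta_i$ for $i\ge5$ \cite[Essay V, \S5]{KS}.
\item For fixed $k$ and large $n$, the space $\pi_k\Diff_\p(D^n)\otimes\Q$ is $\Q$ if $n$ is odd and $k\equiv3\bmod4$, and it is zero otherwise \cite{FH}.
\item For $n=4$ and $k=1$ the image of $\mu$ contains an element of infinite order \cite{Wa}, \cite[Theorem 1.4]{LX}. This is stated in \cite{LX} for framed discs and $\Top(4)$, which makes no difference since $\pi_iO(4)$ is finite for $i\ge4$.
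\end{enumerate}

\section{Homotopy types of groups of diffeomorphisms}

\subsection{The homomorphism $\Phi$}\label{Phi}
Let $\B$ be the Fr\'echet space of smooth maps $\R^n\to\R^n$ with all derivatives bounded, including the one of order zero. Then $\Diff_\B(\R^n)$ is an open subset of $\Id+\B$.

For a metrizable space $Z$ let $C_u(Z)$ be the space of uniformly continuous maps $\R^n\to Z$ with relatively compact image, with the topology of uniform convergence. This is the space of continuous maps from the Samuel compactification of $\R^n$ to $Z$. So $C_u$ does not depend on the metric, and it preserves homotopy equivalences and homotopy fibers. We define $\Phi:\Diff_\B(\R^n)\to C_u(F)$ by
$$\Phi(\Id+g)(x)(s)=\bigl(y\mapsto y+s\,g(x+y/s)\bigr)\quad\text{for }0<s\le1,$$
and by $\Id$ for $s=0$. For $f=\Id+g$ this is a path from $\Id$ to $f^x$. It consists of the conjugates of $f$ by the maps $y\mapsto x+y/s$, so $\Phi$ is a homomorphism.

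For $s\le s_0$ these conjugates are within $s_0\sup|g|$ of the identity. For $s\ge s_0$ they and their inverses are equicontinuous, and on bounded sets they depend uniformly continuously on $(x,s)$. By the Arzel\`a--Ascoli theorem $\Phi$ is therefore well defined and continuous. Except for the smoothness of the end point, this used only that $f-\Id$ and $f^{-1}-\Id$ are bounded and uniformly continuous.

\subsection{Objects of finite type}
A family of maps $\R^n\to\R^n$ over $\Delta^k$ has \emph{finite type} if, for each bounded open $U$, its translates $h^v$ with $v\in\Z^n$ have only finitely many different restrictions to $\Delta^k\x U$. Finite type is defined in the same way for smooth structures and other data on $\Delta^k\x\R^n$. A family of maps of finite type has bounded and uniformly continuous displacement.

The families of homeomorphisms of finite type form a simplicial group $\T$. Those which are diffeomorphisms of $\Delta^k\x\R^n$ form a subgroup $\D$. It lies in $\Sing\Diff_\B(\R^n)$, since a diffeomorphism with bounded displacement preserves orientation. The structures of finite type form a simplicial subset $\Sm_f\subset\Sm(\R^n)$ on which $\T$ acts.

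\begin{lem}\label{approx}
For every $n$ the inclusion $\D\to\Sing\Diff_\B(\R^n)$ is an equivalence.
\end{lem}

\begin{proof}
We identify maps with their displacements. First, the elements of finite type are dense in $\B$. To see this, choose a compactly supported smooth $\rho$ with $\sum_v\rho(x-v)=1$. Given $g$, $r$, and $\ep$, each $g(v+\cdot)$ is $\ep$-close in $C^r$ on $\on{supp}\rho$ to a member $g_v$ of a finite set, by Arzel\`a--Ascoli. Then $\sum_v\rho(x-v)g_v(x-v)$ has finite type and is $O(\ep)$-close to $g$ in $C^r$.

Hence a continuous map from a simplex to $\B$ which vanishes on the boundary is a uniform limit of finite sums $\sum_i\rho_i(t)g_i$ which vanish on the boundary, with $\rho_i$ smooth and $g_i$ of finite type. Since $\Diff_\B(\R^n)$ is open, straight line homotopies show that the inclusion is surjective on each $\pi_k$.

For injectivity let $a$ be a $k$-simplex of $\D$ with trivial boundary. Let $A:\Delta^{k+1}\to\Diff_\B(\R^n)$ have $0$-th face $a$ and trivial other faces. The family
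$$A_0(t_0,\dots,t_{k+1})=\chi(t_0)\,a\bigl((t_1,\dots,t_{k+1})/(1-t_0)\bigr),$$
where $\chi=1$ near $0$ and $\chi=0$ near $1$, is smooth and of finite type, and it has the same boundary as $A$. Approximate $A-A_0$ as above and add $A_0$. The result is a null-homotopy of $a$ in $\D$.
\end{proof}

\begin{lem}\label{contract}
For every $n$ the simplicial group $\T$ is contractible.
\end{lem}

\begin{proof}
Let $h$ be a simplex of $\T$ which is the identity over $\p\Delta^k$. Assume first that its displacement is less than a small $\delta=\delta(n)$. Choose $1>r_1>\dots>r_N>1/2$, and let $A_j(r)$ be the union of the cubes $v+[-r,r]^n$ with $v$ of colour at most $j$.

Suppose that $h$ has been deformed so that it is the identity on $A_{j-1}(r_{j-1})$; for $j=1$ this set is empty. For each $v$ of colour $j$ apply \ref{top}(3) to $h_t^v$, with
$$U=(-2,2)^n,\quad C=[-r_j,r_j]^n,\quad A=A_{j-1}(r_j)-v,\quad A'=A_{j-1}(r_{j-1})-v.$$
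These data do not depend on $v$, and the cubes $v+U$ are disjoint. So we get a deformation of finite type, constant over $\p\Delta^k$, after which $h$ is the identity on $A_j(r_j)$. It consists of local homeomorphisms with bounded displacement. These are proper, hence coverings, hence homeomorphisms. The displacement after each step tends to $0$ with the displacement before it, so for small $\delta$ all $N$ steps are possible. At the end $h$ is the identity.

For general $h$ apply this to $x\mapsto h_t(mx)/m$ with a large integer $m$, and scale back. The resulting null-homotopy has finite type with respect to $m\Z^n$, and therefore with respect to $\Z^n$.
\end{proof}

\subsection{Mapping spaces of finite type}
Let $K$ be the standard $\Z^n$-invariant ordered triangulation of $\R^n$, with $n!$ simplices in each unit cube, viewed as a simplicial set. For a Kan complex $Z$ let $\M Z\subset Z^K$ consist of the maps $\Delta^k\x K\to Z$ of finite type. These are the maps whose adjoint $K\to Z^{\Delta^k}$ has finite image. Thus
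$$\M Z=\varinjlim Z^{K_\alpha},$$
where $K_\alpha$ runs through the finite quotients of $K$. The limit is filtered, so $\M$ preserves fibrations, pullbacks, and equivalences of Kan complexes. Let $\M_0Z$ be the fiber of the evaluation $\M Z\to Z$ at the vertex $0$. Since $\dim K_\alpha\le n$, the complex $\M_0Z$ is $(m-n)$-connected if $Z$ is $m$-connected.

For a metrizable space $Z$, a simplex of $\M\Sing Z$ is a continuous map $\Delta^k\x\R^n\to Z$ of finite type. So $\M\Sing Z\subset\Sing C_u(Z)$.

\begin{lem}\label{uniform}
For $Z=\Top(n)$, $\Diff(\R^n)$, $E^t$, $E^d$, and $F$, the inclusion $\M\Sing Z\to\Sing C_u(Z)$ is an equivalence.
\end{lem}

\begin{proof}
Both sides preserve homotopy equivalences and homotopy fibers. So we may assume that $Z$ is one of the first two groups, with a left invariant metric. By \ref{top}(1) there is a homotopy $\lambda(z,s)$, defined for $z$ near $\Id$, with $\lambda(z,0)=\Id$ and $\lambda(z,1)=z$. Multiplying by $\lambda(\Id,s)^{-1}$ we arrange $\lambda(\Id,s)=\Id$. For nearby $a,b$ put $[a,b]_s=a\,\lambda(a^{-1}b,s)$. This path from $a$ to $b$ is uniformly small when $a$ and $b$ are close, and it is constant for $a=b$.

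Let $u:\Delta^k\x\R^n\to Z$ be a simplex of $\Sing C_u(Z)$ whose boundary has finite type. We must deform it to finite type, keeping the boundary fixed. The maps $u(\cdot,v+\cdot)$ on $\Delta^k\x\overline{Q'}$ form a relatively compact set, and they have finitely many restrictions over $\p\Delta^k$. So each of them is $\delta$-close to a member $u_v$ of a finite set, with equality over $\p\Delta^k$.

Let $\chi:\R^n\to[0,1]$ be continuous, supported in $Q'$, and equal to $1$ on $Q$. Put $w_0=u$. Obtain $w_j$ from $w_{j-1}$ by setting
$$w_j(t,x)=\bigl[w_{j-1}(t,x),\,u_v(t,x-v)\bigr]_{\chi(x-v)}$$
on the disjoint cubes $v+Q'$ with $v$ of colour $j$. For small $\delta$ all $w_j$ are defined, uniformly close to $u$, and equal to $u$ over $\p\Delta^k$. On $v+Q$ the map $w_j$ equals the translate of $u_v$ when $j$ is the colour of $v$. So $w_N$ is determined there by this colour and by the $u_{v'}$ with $v'$ near $v$. Hence $w_N$ has finite type, and $[u,w_N]_s$ is the required homotopy.
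\end{proof}

\subsection{Bounded cochains}\label{cochains}
For an abelian group $A$ let $\tilde H^p_f(A)$ be the cohomology, relative to the vertex $0$, of the cochains on $K$ which take only finitely many values in $A$. It equals $\varinjlim\tilde H^p(K_\alpha;A)$, so
\begin{equation}
\pi_k\,\M_0K(A,q)=\tilde H_f^{q-k}(A).\tag{1}
\end{equation}
If $A$ is finite, these are all the cochains on the contractible complex $K$. Passing to direct limits we get $\tilde H^*_f(A)=0$ for every torsion group $A$.

Put $V_p=\tilde H^p_f(\Z)$. This is the cohomology of the bounded integer cochains, and it vanishes unless $1\le p\le n$. For a rational vector space $A$ we have $\tilde H_f^p(A)=V_p\otimes A$.

{\it For $1\le p\le n$ the group $V_p$ is isomorphic to $\R$}; compare \cite{At}. Indeed, bounded real cochains modulo bounded integer cochains are arbitrary $\R/\Z$-valued cochains, and the latter have no reduced cohomology. So $V_p$ is also the cohomology of the bounded real cochains, and hence a real vector space of at most the cardinality of $\R$. It is not zero: the cocycle given by $dx_1\wedge\dots\wedge dx_p$ has the value $L^p$ on $[0,L]^p\x0$, whereas the coboundary of a bounded cochain has a value $O(L^{p-1})$.

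\begin{lem}\label{split}
For a simply connected Kan complex $Y$ we have
$$\M(\Omega Y)\simeq\Omega Y\x\prod_{k\ge0}K(W_k,k),\qquad W_k=\bigoplus_{p=1}^nV_p\otimes\pi_{k+1+p}(Y).$$
\end{lem}

\begin{proof}
The constant maps give a section of $\M Y\to Y$. So $\M(\Omega Y)=\Omega\M Y\simeq\Omega Y\x\Omega\M_0Y$.

The homotopy fiber $Y'$ of the rationalization $Y\to Y_\Q$ is connected, and its homotopy groups are abelian torsion groups. By (1) and induction, $\M_0$ sends each Postnikov section of $Y'$ to a contractible complex. Since $\M_0$ lowers connectivity by at most $n$, also $\M_0Y'$ is contractible. Hence $\Omega\M_0Y\simeq\M_0(\Omega Y_\Q)$.

The rational loop space $\Omega Y_\Q$ is equivalent to the simplicial vector space $\prod_qK(\pi_{q+1}(Y)\otimes\Q,q)$. Applying $\M_0$ gives again a simplicial vector space, and thus a product of Eilenberg--MacLane spaces. Only the factors with $q\le k+n+1$ affect $\pi_k$, so (1) shows that $\pi_k=W_k$.
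\end{proof}

\begin{thm}\label{main}
Let $n\ne4$. Then the homomorphism
$$\Phi:\Diff_\B(\R^n)\to C_u(F)$$
is a weak homotopy equivalence. Moreover,
$$\Diff_\B(\R^n)\simeq\Omega Y_n\x\prod_{k\ge1}K(W_k,k),\qquad W_k=\bigoplus_{p=1}^nV_p\otimes\pi_{k+1+p}(Y_n),$$
where each $V_p$ is isomorphic to $\R$ as an abstract group.
\end{thm}

\begin{proof}
\emph{We show first that $\T\to\Sm_f$, $h\mapsto h^*\std$, is a fibration with fiber $\D$.} The stabilizer of $\std$ is $\D$, and $\T$ fibers over the orbit. So it suffices to show that the orbit is a union of components. Let $\Gamma$ be a simplex of $\Sm_f$ with a vertex $t_0$ in the orbit. Acting by a vertex of $\T$, we may assume that $\Gamma$ is standard over $t_0$. We must find $h$ in $\T$ with $\Gamma=h^*\std$.

The translates of $\Gamma$ give finitely many structures on $\Delta^k\x Q'$. For each of them choose a smooth horizontal lift for the projection to $\Delta^k$. Choose also a smooth function $\rho\ge0$ with compact support in $\Delta^k\x Q'$ which is positive on $\Delta^k\x Q$. Translate these data back, and average the lifts with the weights $\rho_v/\sum_w\rho_w$. We obtain a $\Gamma$-smooth connection of finite type on $\Delta^k\x\R^n$.

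By finiteness and compactness there is $\ep>0$ with the following property, for all $v$: a horizontal lift of a segment of length at most $\ep$ which starts in $v+Q$ exists and stays in $v+Q'$. So the lifts of all segments in $\Delta^k$ exist, and they move points by a bounded distance. Parallel transport along the segments from $t_0$ is therefore a diffeomorphism $P$ from the standard $\Delta^k\x\R^n$ to $\Gamma$. On a bounded set it depends only on the connection within a bounded distance. Thus $P$ has finite type, and $h=P^{-1}$ is as required.

\smallskip
\emph{Next we compare $\Sm_f$ with $\M\Sm(B)$.} A $j$-simplex of $\Delta^k\x K$ is given by affine maps $a:\Delta^j\to\Delta^k$ and $\sigma:\Delta^j\to\R^n$. Pulling back a $k$-simplex of $\Sm_f$ along $(t,y)\mapsto(a(t),\sigma(t)+y)$ gives a $j$-simplex of $\Sm(B)$. This defines a map
\begin{equation}
\on{sc}:\Sm_f\to\M\Sm(B),\tag{2}
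\end{equation}
and we claim that it is an equivalence. By \ref{flex}(3) we may replace $\Sm(B)$ by $Z=\Sm(\{0\})$. Then the construction uses only germs, so it also gives maps $\on{sc}_L:\Sm(L)\to Z^L$ for finite subcomplexes $L\subset K$.

If $L$ is a simplex, then $\on{sc}_L$ is an equivalence: by \ref{flex}(3), both sides map to $Z$ by equivalences on restriction to a vertex. Attaching a simplex $\sigma$ to $L$ changes the two sides by pullback along the maps
\begin{equation}
\Sm(\sigma)\to\Sm(\p\sigma)\quad\text{and}\quad Z^\sigma\to Z^{\p\sigma},\tag{3}
\end{equation}
which are fibrations by \ref{flex}(2). By induction on the dimension and the number of simplices, $\on{sc}_L$ is an equivalence for all finite $L$, in particular for $L=\p\sigma$.

Now let $S_p$ consist of the germs of structures along the $p$-skeleton of $K$ whose germs along the closed simplices fall into finitely many translation classes. By the sheaf property $S_n=\Sm_f$. For a simplicial set $X$ let $X^{\mathrm{fin}}$ consist of the functions $\Z^n\to X$ with finitely many values. This is a filtered limit of finite powers of $X$, so the construction preserves fibrations and equivalences. We have pullback squares
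$$\begin{CD}
S_p@>>>\prod_\sigma\Sm(\sigma)^{\mathrm{fin}}\\
@VVV@VVV\\
S_{p-1}@>>>\prod_\sigma\Sm(\p\sigma)^{\mathrm{fin}}
\end{CD}$$
where $\sigma$ runs through representatives of the finitely many $\Z^n$-orbits of $p$-simplices. There are corresponding squares for the maps of finite type from the skeleta to $Z$. In both cases the right hand map is a fibration, by (3). The maps $\on{sc}$ are equivalences on the right hand terms. By induction on $p$, all $S_p$ are Kan complexes and (2) is an equivalence.

\smallskip
\emph{Now we prove that $\Phi$ is an equivalence.} Send $h$ in $\T$ to $(t,x)\mapsto h_t^x|B$. This gives a diagram
$$\begin{CD}
\D@>>>\T@>>>\Sm_f\\
@VVV@VVV@VV{\on{sc}}V\\
\M E@>>>\M\Sing E^t@>>>\M\Sm(B).
\end{CD}$$
It commutes strictly, because translation by $\sigma(t)$ preserves the standard structure. The rows are fibrations with their fibers, by the first step and \ref{flex}(4). The right vertical map is an equivalence, so the left square is homotopy cartesian.

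By \ref{flex}(4) and \ref{uniform} we may replace the lower row of this square by $\Sing C_u(E^d)\to\Sing C_u(E^t)$. The vertical maps then factor through $h\mapsto(x\mapsto h^x)$. So by \ref{top}(2) the square
\begin{equation}
\begin{CD}
\D@>>>\T\\
@VVV@VVV\\
\Sing C_u(\Diff(\R^n))@>>>\Sing C_u(\Top(n))
\end{CD}\tag{4}
\end{equation}
is homotopy cartesian.

By the last remark in \ref{Phi}, the formula for $\Phi$ lifts the right vertical map of (4) to the singular complex of the space of paths in $C_u(\Top(n))$ which start at the identity. This lift is an equivalence, since its target is contractible and so is $\T$, by \ref{contract}. Therefore $\D$ maps by an equivalence to the pullback of the path fibration along the lower row of (4). That pullback is $\Sing C_u(F)$, and the map is the restriction of $\Phi$. By \ref{approx}, $\Phi$ is an equivalence.

\smallskip
Finally, \ref{uniform} gives $\Sing\Diff_\B(\R^n)\simeq\M\Sing F$. By \ref{Y}(2) and (3), the space $Y_n$ is simply connected and $\pi_i(Y_n)$ is finite for $i\le n+1$. So \ref{split} applies, and $W_0=0$.
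\end{proof}

\begin{cor}\label{values}
For $n\le3$ the group $\Diff_\B(\R^n)$ is contractible. For $n\ge5$ it is connected, and for $1\le k\le n$ we have
$$\pi_k\Diff_\B(\R^n)\cong\pi_{k+1}(\Top/O)\oplus\bigoplus_{j=1}^k\R\otimes\pi_j\Diff_\p(D^n).$$
In particular $\pi_2$ has torsion subgroup $\Z/2$. For fixed $k$ and large $n$, the second summand is isomorphic to $\R$ if $n$ is odd and $k\ge3$, and it is zero otherwise.
\end{cor}

\begin{proof}
Insert \ref{Y}(1)--(4) into \ref{main}, and note that $\R\otimes A$ is torsion free, and zero for finite $A$. An open subset of a Fr\'echet space which is weakly contractible is contractible \cite{Pa}.
\end{proof}

\begin{cor}\label{flows}
Let $n\ne4$. Let $f_i=\Id+g_i$, $i\in I$, be such that the $g_i$ form a bounded set in $\B$ and $\det df_i\ge\ep>0$. Then there is a bounded set of time dependent vector fields $X_i\in C^\infty([0,1],\B)$ with time-one maps $f_i$. If all $f_i$ preserve volume, the $X_i$ can be chosen divergence free.
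\end{cor}

\begin{proof}
The collections $(f_i)_{i\in I}$ as in the statement, with varying bounds, form an open subset $G_I$ of the Fr\'echet space of bounded maps $I\to\B$. We claim that $G_I$ is connected. For a single diffeomorphism this is \ref{values}.

In general replace $\R^n$ by $\R^n\x I$ and $K$ by $K\x I$. Finite type now means that there are finitely many patterns among all translates of all members, and all uniformity conditions are taken jointly in $i$. The proofs of \ref{approx}, \ref{contract}, \ref{uniform}, and of the first statement of \ref{main} are unchanged, with $(v,i)$ in place of $v$: each choice made there depends only on a local pattern and a colour. They give $\Sing G_I\simeq\M_I\Sing F$, where $\M_I$ denotes the maps of finite type on $K\x I$.

The space $F$ is connected, and $\pi_qF$ is finite for $q\le n$. So for each $q\ge1$ the finitely valued cochains on $K\x I$ with values in $\pi_qF$ have no cohomology in degree $q$. Induction over the Postnikov tower of $F$ shows that $\M_I\Sing F$ is connected, as claimed.

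Join the identity to $(f_i)$ by a polygon in $G_I$, and reparametrize it to a smooth path $(f_{i,t})$. The fields $X_i(t)=(\p_tf_{i,t})\circ f_{i,t}^{-1}$ have the required properties, by the estimates for inversion and composition in \cite{MM}.

For the last statement we use Moser's method \cite{Mo}. For $f=\Id+g$ the homotopy $\Id+sg$ gives $f^*\vol-\vol=d\beta$, where the coefficients of $\beta$ are polynomials in $g$ and $dg$. The forms $\omega_s=\vol+s\,d\beta$ are bounded below. The field $X_s$ with $i_{X_s}\omega_s=-\beta$ lies in $\B$, and its flow $\psi_s$ satisfies $\psi_s^*\omega_s=\vol$. Put $R_s(f)=f\circ\psi_s$. By the estimates for flows in \cite{MM}, this is smooth in $(s,f)$ with uniform bounds.

The map $R_1(f)$ preserves volume, and $R_s(\Id)=\Id$. If $f$ preserves volume then $d\beta=0$, so all $R_s(f)$ preserve volume. Now use the path $R_1(f_{i,t})$, followed by $R_{1-s}(f_i)$.
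\end{proof}

The deformation $R_s$ also shows that the volume preserving subgroup of $\Diff_\B(\R^n)$ has the same homotopy type as the whole group.

\begin{prop}\label{small}
For every $n$ the inclusions
$$\Diff_\p(D^n)\to\Diff_c(\R^n)\to\Diff_{\mathcal S}(\R^n)\to\Diff_{H^\infty}(\R^n)$$
are equivalences, and $\Diff_{H^\infty}(\R^n)\to\Diff_\B(\R^n)$ is zero on all homotopy groups. For $n\ge5$ the three smaller groups on $\R^n$ have $\pi_0=\Theta_{n+1}$.
\end{prop}

\begin{proof}
Here $\Diff_\p(D^n)$ consists of the diffeomorphisms of $\R^n$ supported in $D^n$. The first map is an equivalence by rescaling, since a compact family in $\Diff_c(\R^n)$ is supported in a fixed ball. The other two are equivalences by the argument of \ref{approx}, with compact support in place of finite type; compare \cite{Pa}. The value of $\pi_0$ follows from \ref{Y}(1) and (3).

For $f$ supported in $D^n$ put $\tilde f=\prod_{j\ge0}\tau_j f\tau_{-j}$, where $\tau_s$ is the translation by $3se_1$. Then $s\mapsto\tilde f\,\tau_s\,\tilde f^{-1}\tau_{-s}$ is a path from $\Id$ to $f$ in $\Diff_\B(\R^n)$, and it depends continuously on $f$. So $\Diff_\p(D^n)\to\Diff_\B(\R^n)$ is null-homotopic.
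\end{proof}

\begin{prop}\label{four}
The group $\pi_1\Diff_\B(\R^4)$ is uncountable.
\end{prop}

\begin{proof}
Lemmas \ref{approx} and \ref{contract} hold for $n=4$. Together with $h\mapsto(x\mapsto h^x|B)$ they give a homomorphism
$$\pi_1\Diff_\B(\R^4)\cong\pi_2(\T,\D)\to\pi_2(\M\Sing E^t,\M\Sing E^d)=\pi_1\M\Sing F'.$$
By \ref{Y}(5) there is a smooth loop $\alpha$ of compactly supported diffeomorphisms such that $\mu(\alpha)\in\pi_5F'$ has infinite order. Since $F'$ is a loop space, its rational Hurewicz map is injective. So some map $F'\to K(\Q,5)$ takes $\mu(\alpha)$ to a number $q\ne0$. Composing with this map we get, by (1), a homomorphism
$$\kappa:\pi_1\Diff_\B(\R^4)\to\tilde H^4_f(\Q).$$

Fix a $4$-simplex $\sigma$ of $K$. Choose $B$ small, and rescale $\alpha$ so that it is supported in a ball $B'$ for which $B'+B$ has closure in the interior of $\sigma$. For a subset $c\subset\Z^4$ let $\alpha_c$ be the product of the translates of $\alpha$ by the elements of $c$. This is a loop in $\D$, and the Alexander isotopies in the separate balls contract it in $\T$.

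The resulting map $S^1\x\R^4\to F'$ is constant outside the simplices $v+\sigma$ with $v\in c$, and on each of them it represents $\mu(\alpha)$. So, up to a sign independent of $c$, the class $\kappa(\alpha_c)$ is given by the cocycle with value $q$ on these simplices and $0$ on all others. Evaluate on the cubes $[-L,L]^4$, where the coboundary of a bounded cochain is $O(L^3)$. It follows that sets $c$ of different asymptotic densities give different classes, and every density in $[0,1]$ occurs.
\end{proof}

\end{document}
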